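\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Proper semisimple actions of linear groups in positive
characteristic on a single building}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Button's theorem that every finitely generated
linear group in positive characteristic has a proper action by semisimple
isometries on a complete CAT(0) space. The only valuation needed is the
degree of a rational function. The space is a single Bruhat--Tits building
and the action is metrically proper.
\end{abstract}

\section{Introduction}

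An action on a space of non positive curvature can say a great deal about
a group, even when it is far from cocompact. Recall that an isometric action
of $G$ on a metric space $(X,d)$ is {\bf proper} if each point is the centre
of an open ball which meets $g$ times itself for only finitely many
$g\in G$. It is {\bf semisimple} if each of the functions $x\mapsto d(x,gx)$
has a minimum on $X$. These two conditions have the following consequences.

\begin{thm} (\cite{BH} Theorem III.$\Gamma$.1.1) \label{conseq}\\
Let $G$ be finitely generated, with a proper semisimple action on a CAT(0)
space. Then its polycyclic subgroups are virtually abelian, its finitely
generated abelian subgroups are undistorted, it contains no Baumslag--Solitar
group $BS(r,s)$ with $|r|\neq |s|$, and any central copy of $\Z^n$ is a
direct factor of a finite index subgroup.
\end{thm}

Button proved in \cite{Bu} Theorem 2.3 that every finitely generated linear
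group over a field of positive characteristic has such an action on a
complete CAT(0) space. His proof first constructs a finite family of discrete
valuations, using induction on the transcendence degree and a further
argument for finite field extensions. The group then acts on the product of
the corresponding buildings. Properness is checked by treating in turn
vertices, arbitrary points and small neighbourhoods, and semisimplicity is
deduced from a general result on complexes with finitely many shapes,
together with a result on products.

Here we avoid all of these steps by changing the representation, so that no
valuation has to be constructed or extended. In Section 2 we use Noether
normalisation to write the group as matrices of rational functions over
$\F_p$, with one common denominator for the whole group. Only finitely many
of these matrices have entries of bounded degree. In Section 3 we let the
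group act on the building of the degree valuation, and we read off both
properness and semisimplicity from a single formula for displacement.

This gives Theorem \ref{main}, which is Button's theorem with a slightly
stronger conclusion. The space is one building, and the action is
{\bf metrically proper}: for all $x\in X$ and $r>0$, only finitely many $g$
have $d(x,gx)\leq r$. (This implies properness, on taking balls of radius
$r/2$.) The only results we quote in the proof are the basic properties of
the building of $SL(N,K)$, which are listed in Section 3. We end by
discussing earlier work, especially that of Alperin and Shalen \cite{AS} and
of Bridson \cite{Br}, to which our argument is indebted.

\section{Common denominators in positive characteristic}

Let $R$ be a finitely generated integral domain of characteristic $p>0$.
{\bf Noether normalisation} states that there are algebraically independent
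elements $t_1,\ldots ,t_l\in R$ such that $R$ is a finitely generated module
over $\F_p[t_1,\ldots ,t_l]$.

For completeness we recall Nagata's proof (\cite{Na} Section 14). Take $l$
least such that $R$ is a finitely generated module over a subring generated
by $l$ elements $t_1,\ldots ,t_l$. Suppose that $F(t_1,\ldots ,t_l)=0$ for a
non zero polynomial $F$ over $\F_p$. Choose an integer $e>\deg F$ and put
$y_i=t_i-t_l^{e^i}$ for $i<l$. On substituting $t_i=y_i+t_l^{e^i}$, the
monomials of $F$ become monic polynomials in $t_l$ whose degrees are
distinct, by uniqueness of expansions in base $e$. Thus $t_l$ is integral
over $\F_p[y_1,\ldots ,y_{l-1}]$, so $R$ is a finitely generated module over
this ring, contradicting the choice of $l$.

We now suppose that $R$ is infinite, so that $l\geq 1$, and we set
\[P=\F_p[t_1,\ldots ,t_l],\qquad K=\F_p(t_1,\ldots ,t_l).\]

\begin{prop} \label{denom}
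For any $n\geq 1$ there are $N\geq 2$, a non zero polynomial $q\in P$ and an
embedding of $GL(n,R)$ in $SL(N,K)$ such that every matrix in the image has
all of its entries in $q^{-1}P$.
\end{prop}
\begin{proof}
Let $k$ be the field of fractions of $R$ and let $V$ be the $K$-span of $R^n$
in $k^n$. Take generators $v_1,\ldots ,v_s$ for $R^n$ as a $P$-module,
numbered so that $v_1,\ldots ,v_m$ is a $K$-basis of $V$. Let $f\in P$ be a
non zero common denominator for the coordinates of $v_1,\ldots ,v_s$ in this
basis. Then every vector in $R^n$ has its coordinates in $f^{-1}P$.

The group $GL(n,R)$ acts $K$-linearly on $k^n$, preserving $R^n$ and hence
$V$. This defines $\rho:GL(n,R)\rightarrow GL(m,K)$, which is injective
because $V$ contains the standard basis of $k^n$. The $j$th column of
$\rho(g)$ consists of the coordinates of $gv_j\in R^n$, so all entries of
$\rho(g)$ lie in $f^{-1}P$. Therefore
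\[g\mapsto\begin{pmatrix}\rho(g)&0\\0&\det\rho(g^{-1})\end{pmatrix}\]
is the required embedding, with $N=m+1$ and $q=f^m$.
\end{proof}

\section{Proper and semisimple actions on one building}

Extend the total degree from $P$ to $K$ by $\deg(y/z)=\deg y-\deg z$, with
$\deg 0=-\infty$. Then
\[\deg(yz)=\deg y+\deg z\quad\mbox{and}\quad
\deg(y+z)\leq\max(\deg y,\deg z),\]
so $-\deg$ is a discrete valuation on $K$, with valuation ring
${\cal O}=\{y\in K:\deg y\leq 0\}$ and uniformiser $1/t_1$.

Let $X$ be the Bruhat--Tits building of $\Gamma=SL(N,K)$ for this valuation.
The {\bf Iwahori subgroup} $B$ of $\Gamma$ consists of the matrices whose
entries all have degree at most 0, with those below the diagonal having
negative degree. A matrix is {\bf monomial} if each row and each column has
exactly one non zero entry. Give $\R^N$ its Euclidean norm $|\cdot|$ and put
\[E=\{x\in\R^N:x_1+\ldots +x_N=0\},\quad
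C=\{x\in E:x_1\geq\ldots\geq x_N\geq x_1-1\},\]
so that $C$ is a compact simplex containing the origin $o$.

The following standard facts hold for any discretely valued field, whether or
not it is complete or has finite residue field. See \cite{AB} Section 6.9 for
the construction and \cite{AB} Section 11.2 for the metric.
\begin{itemize}
\item[(1)] $X$ is a complete CAT(0) space and $\Gamma$ acts on it by
isometries.
\item[(2)] $X$ contains an isometric copy of $E$, the standard apartment.
A monomial matrix $w\in\Gamma$ preserves $E$ and acts on it by
$x\mapsto\sigma x+a$. Here $\sigma$ is the permutation matrix underlying $w$,
and $a_i\in\Z$ is the degree of the non zero entry in row $i$ of $w$.
\item[(3)] The translates of $C$ under $\Gamma$ cover $X$, and $B$ fixes $C$
pointwise.
\item[(4)] (Bruhat decomposition) Each element of $\Gamma$ can be written as
$bwb'$ with $b,b'\in B$ and $w\in\Gamma$ monomial.
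\end{itemize}
In terms of lattices, our convention is that for $x\in\Z^N$ the class of
$t_1^{x_1}{\cal O}\oplus\ldots\oplus t_1^{x_N}{\cal O}$ is the orthogonal
projection of $x$ to $E$.

These facts give the formula for displacement.

\begin{lem} \label{disp}
For each $g\in\Gamma$ there are a permutation matrix $\sigma$ and a vector
$a\in\Z^N$ such that every entry of $g$ has degree at most $|a|$ and
\[d(x,gx)=|\sigma x+a-x|\qquad\mbox{for all }x\in C.\]
\end{lem}
\begin{proof}
Write $g=bwb'$ as in (4) and take the $\sigma$ and $a$ given by (2). The
entries of $w$ have degree at most $|a|$ and those of $b,b'$ have degree at
most 0, so the entries of $g$ have degree at most $|a|$. If $x\in C$ then
$b$ and $b'$ fix $x$, whence
$d(x,gx)=d(b^{-1}x,wb'x)=d(x,wx)=|\sigma x+a-x|$.
\end{proof}

We are now ready for the theorem.

\begin{thm} \label{main}
Every finitely generated linear group $G$ over a field of positive
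characteristic has a metrically proper, semisimple, isometric action on a
Bruhat--Tits building. In particular $G$ has a proper action by semisimple
isometries on a complete CAT(0) space.
\end{thm}
\begin{proof}
If $G$ is finite then the trivial action will do. Otherwise
$G\leq GL(n,R)$, where $R$ is the infinite integral domain generated by the
entries of finitely many generators of $G$ and of their inverses. By
Proposition \ref{denom} we can regard $G$ as a subgroup of $\Gamma=SL(N,K)$
with all entries in $q^{-1}P$. Thus $G$ acts by isometries on $X$.

For metric properness, suppose that $g\in G$ has $d(o,go)\leq r$. Putting
$x=o$ in Lemma \ref{disp} gives $|a|\leq r$, so each entry of $qg$ is a
polynomial in $t_1,\ldots ,t_l$ of degree at most $r+\deg q$. Over $\F_p$
there are only finitely many such polynomials, hence only finitely many such
$g$. The same follows for any other point $x\in X$, because
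$d(o,go)\leq d(x,gx)+2d(o,x)$.

For semisimplicity, given $h\in\Gamma$ let $\mu(h)$ be the minimum of
$d(x,hx)$ over the compact set $C$. By Lemma \ref{disp}, $\mu(h)$ is
determined by a pair $(\sigma,a)$ and satisfies
$\mu(h)\geq |a|-2\max_{x\in C}|x|$. As there are finitely many $\sigma$ and
$a$ lies in $\Z^N$, the function $\mu$ takes only finitely many values below
any given bound. So for any $g\in G$ there is a least number among the
$\mu(u^{-1}gu)$ with $u\in\Gamma$. But $\mu(u^{-1}gu)$ is the minimum of
$d(x,gx)$ over $uC$, and the sets $uC$ cover $X$ by (3). This least number is
therefore the minimum of $d(x,gx)$ over $X$.
\end{proof}

Consequently these groups have all the properties in Theorem \ref{conseq}.
The same proof applies to the whole of $GL(n,R)$, even when this group is
not finitely generated.

\subsection{An example and related results}

To see what the change of representation achieves, take
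$R=\F_p[t,t^{-1}]$, so that $GL(2,R)$ contains the lamplighter group
$C_p\wr\Z$. Any valuation ring of $\F_p(t)$ contains either $t$ or $t^{-1}$,
and thus infinitely many elements of $R$. Hence no single valuation of this
field makes the natural action of $SL(2,R)$ proper. However $R$ is free on
$1,t$ over $\F_p[s]$, where $s=t+t^{-1}$. This embeds $GL(2,R)$ in
$GL(4,\F_p[s])$, where the degree in $s$ is enough. The price is that the
matrices become larger, so we do not recover the description in \cite{Bu} of
the space as a product of buildings each of dimension at most $n$. As in
that paper, the space need not be locally compact: our building is locally
finite exactly when $l=1$.

The use of Noether normalisation to obtain actions of linear groups on
buildings goes back to Alperin and Shalen \cite{AS} in characteristic zero
(see also \cite{Ma} Section 5). Cornick and Kropholler adapted their
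construction to positive characteristic in \cite{CK} Section 8, obtaining an
action on a product of buildings with locally finite stabilisers. Families of
valuations with finiteness properties like those in \cite{Bu} appear in work
of Guentner, Higson and Weinberger \cite{GHW} and of Guentner, Tessera and Yu
\cite{GTY}. The latter authors use them to obtain proper length functions in
positive characteristic, so metric properness should not in itself be
regarded as new. These arguments all work with a family of valuations on the
field of fractions of $R$. We instead apply the classical device of
restriction of scalars, and the point of Proposition \ref{denom} is that
doing so over a Noether normalisation keeps the denominators bounded.

The semisimplicity in Theorem \ref{main} is a special case of Bridson's
theorem \cite{Br} on cellular isometries of polyhedral complexes with
finitely many shapes. The idea of reducing the infimum to finitely many
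configurations is his. In our setting the Bruhat decomposition lists the
configurations, so the general theorem is not required.

Finally, an analogue of Button's theorem in characteristic zero was
established by Douba \cite{Do}, using products of buildings and symmetric
spaces. Our argument does not apply there, as it depends on there being only
finitely many polynomials of bounded degree.

\end{document}
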